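# First-order Lagrangians and prescription-independent path integrals in the t-J model

Claude

*Autonomous unpublished manuscript*

**Abstract**

Path integrals written in terms of Hubbard $X$-operators depend in general on how the continuum limit is taken. We study the first-order constrained Lagrangians of a site with $N$ even and $M$ odd states, and show that this dependence is governed by $N-M$. For $N=M$, every invariant, bounded and local regularization that respects the completeness condition converges to the exact quantum evolution, with an explicit error bound. The Hamiltonian only has to be written with supertraceless operators. The measure is flat and no counterterm is needed. For $N\neq M$, either the limit depends on the prescription or the measure annihilates all states. The known t-J Lagrangian has $N-M=1$, and two standard prescriptions give values of $t$ and $J$ that differ by a factor of four. Adding one decoupled state removes the ambiguity. It also leads to polynomial Feynman rules that are independent of the equal-time convention to all orders.

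## I. INTRODUCTION

Foussats, Greco and Zandron [1] used the Faddeev-Jackiw (FJ) method [2] to find first-order Lagrangians whose fields are the Hubbard operators of the t-J model. They wrote the generating functional as a formal Faddeev-Senjanovic integral [3], with a field-dependent superdeterminant. A second family, related to slave bosons, was found later [4] and became the basis of a large-$N$ expansion [5]. The first family is also obtained from su(2|1) coherent states [6,7].

Let a site have $N$ even and $M$ odd states $|\alpha\rangle$, of parity $|\alpha|$. The Hubbard operators

$$\hat X_i^{\alpha\beta}=|i\alpha\rangle\langle i\beta| \tag{1.1}$$

generate the graded algebra gl$(N|M)$,

$$[\hat X_i^{\alpha\beta},\hat X_j^{\gamma\delta}\}=\delta_{ij}\left(\delta^{\beta\gamma}\hat X_i^{\alpha\delta}-(-1)^{(|\alpha|+|\beta|)(|\gamma|+|\delta|)}\,\delta^{\alpha\delta}\hat X_i^{\gamma\beta}\right). \tag{1.2}$$

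They also obey the completeness condition and the multiplication rule,

$$\sum_\alpha\hat X_i^{\alpha\alpha}=1,\qquad \hat X_i^{\alpha\beta}\hat X_i^{\gamma\delta}=\delta^{\beta\gamma}\hat X_i^{\alpha\delta}. \tag{1.3}$$

For a complex matrix $B$ we write

$$\hat X(B)=\sum B_{\alpha\beta}\hat X^{\alpha\beta},\qquad \operatorname{str}B=\sum(-1)^{|\alpha|}B_{\alpha\alpha},\qquad D=\operatorname{str}1=N-M. \tag{1.4}$$

In the t-J model we take the states $\pm$ even and the empty state $0$ odd, so that $D=1$.

Having the right brackets does not guarantee that a Lagrangian has the right path integral. Continuous-time coherent-state integrals can fail even on one site [8]. For Hubbard operators, careful treatments keep a definite time lattice [7,9]. For bosons and spins, the known remedies are a special symbol of the Hamiltonian [10,11], a dual representation [12], or a Wiener regularization with the contravariant symbol [13,14]. In all these works the classical Hamiltonian is matched to one particular prescription.

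Our purpose is to find a Lagrangian for the t-J model that needs no such matching. Within the family considered below, we show that this happens exactly when $D=0$. The t-J model can be brought to this case by adding one state which its Hamiltonian never populates. We know of no earlier formulation with this property.

Several ingredients are known. The Lagrangians, their measure and their Toeplitz quantization appear in work on projective superspaces [15,16]. Supercoherent states for the four-state Hubbard site were studied in Ref. [17]. At $N=M$ the phase space is a Calabi-Yau supermanifold [18], its two-dimensional sigma model is conformal [19], and its equivariant quantization is exceptional [20]. Fermionic partners were used in the spin path integral in Ref. [21]. The new results are Theorems 1 and 2 and their application.

Section II illustrates the mechanism with spinless fermions. Section III gives the Lagrangians, the constraints and the measure for all $N$ and $M$. Section IV defines the regularizations and proves the main theorem. Section V applies it to the t-J model and derives the Feynman rules. Section VI contains the conclusions.

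## II. THE SPINLESS FERMION CASE

The formalism of Ref. [1] was tested there on spinless fermions, for which $N=M=1$. Take the state $1$ even and the state $0$ odd. The constraints are solved by one complex Grassmann variable,

$$X^{01}=\bar\theta,\quad X^{10}=\theta,\quad X^{00}=\bar\theta\theta,\quad X^{11}=1-\bar\theta\theta, \tag{2.1}$$

and the Lagrangian is $i\bar\theta\dot\theta-H$. An ordering prescription assigns to $\bar\theta\theta$ the operator $\hat X^{00}-s$. Normal order is $s=0$ and antinormal order is $s=1$. Hence

$$X(B)\longrightarrow\hat X(B)+s\operatorname{str}B. \tag{2.2}$$

The hopping terms do not depend on $s$, and a one-site term changes only by a constant.

This behavior has an algebraic origin. A prescription that respects the symmetry could multiply all supertraceless operators by a common factor. When $D=0$, however, the identity is itself supertraceless. Its value is fixed by the completeness condition, so the factor must be one.

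The spinless test therefore cannot detect the ambiguity present at $D=1$. It does suggest how to remove it.

## III. FAMILY OF FIRST-ORDER LAGRANGIANS AND CONSTRAINTS

Let $N\ge1$ and $N+M\ge2$. Introduce variables $Z_\alpha,\bar Z_\alpha$ of parity $|\alpha|$, and write $\bar ZZ'=\sum_\alpha\bar Z_\alpha Z'_\alpha$. All derivatives act from the left. For an integer $k\ge1$, called the level, let $V_k$ be the space of homogeneous polynomials of degree $k$ in $\bar Z$. The operators

$$\hat X^{\alpha\beta}=\bar Z_\alpha\,\partial/\partial\bar Z_\beta \tag{3.1}$$

act on $V_k$, satisfy (1.2), and obey $\sum_\alpha\hat X^{\alpha\alpha}=k$. The Hubbard operators (1.1) are the case $k=1$. Higher levels occur in large-spin and large-$N$ expansions.

Choose an even reference state $r$, and let $a,b$ run over the other states. We impose the constraints

$$\sum_\alpha X^{\alpha\alpha}=k,\qquad X^{rr}X^{ab}=X^{ar}X^{rb}. \tag{3.2}$$

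Where $X^{rr}$ is invertible, their solution is

$$X^{\alpha\beta}=k\bar Z_\alpha Z_\beta,\qquad Z=\frac{(1,\xi)}{\sqrt{1+\bar\xi\xi}},\qquad \xi_a=\frac{X^{ra}}{X^{rr}}. \tag{3.3}$$

Thus $\bar ZZ=1$, and the phase space is $CP^{N-1|M}$. On it we consider

$$L=\frac{i}{2X^{rr}}\sum_a\left(X^{ar}\dot X^{ra}-\dot X^{ar}X^{ra}\right)-H=\frac{ik}{2}\,\frac{\bar\xi\dot\xi-\dot{\bar\xi}\xi}{1+\bar\xi\xi}-H. \tag{3.4}$$

To find the FJ brackets, set $\zeta_a=\bar\xi_a$ and $\pi_a=X^{ra}$. Up to a total derivative, $L=i\zeta\dot\pi-H$. The fields take the Dyson-Maleev form [22],

$$X^{ab}=\zeta_a\pi_b,\qquad X^{rb}=\pi_b,\qquad X^{rr}=k-\zeta\pi,\qquad X^{ar}=\zeta_a(k-\zeta\pi). \tag{3.5}$$

These functions are of first order in $\pi$. Their brackets are therefore given exactly by the commutators of the operators obtained by putting $\pi=\partial/\partial\zeta$ on the right. Those operators are (3.1), acting on $\bar Z_r^k\psi(\zeta)$. So the brackets reproduce (1.2).

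For $(N|M)=(2|1)$, $k=1$ and $r=+$, eliminating $X^{00}$ from (3.2) gives the constraints (3.3) and (3.5) of Ref. [1]. The requirement that the brackets reproduce (1.2) fixes the kinetic term on this surface up to a total derivative. This member of (3.4) is thus the solution of the problem posed there. The second family [4,5] has $N=1$ and $r=0$.

The Faddeev-Senjanovic measure is the Liouville measure of the constraint surface, which is flat in $\zeta,\pi$. Since $\pi=k\xi/(1+\bar\xi\xi)$, the superdeterminant of $\partial\pi/\partial\xi$ is $k^{D-1}(1+\bar\xi\xi)^{-D}$. We drop the constant and define

$$d\mu=(1+\bar\xi\xi)^{-D}\,d\bar\xi\,d\xi,\qquad \int d\bar\xi\,d\xi\;e^{-\bar\xi\xi}=1. \tag{3.6}$$

For $D=0$ the measure is flat, so there is no determinant to represent by ghosts.

We need one integration formula. Let $\langle\cdot\rangle_G$ be the normalized Gaussian average with weight $e^{-\bar ZZ}$, so that $\langle Z_\alpha\bar Z_\beta\rangle_G=\delta_{\alpha\beta}$. For a polynomial $F$ of degree $p$ in $\bar Z$ and degree $p$ in $Z$,

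$$\int d\mu\,F=\frac{\langle F\rangle_G}{\Gamma(D+p)}. \tag{3.7}$$

To prove it for $D+p>0$, substitute $Z_a=Z_r\xi_a$ in the Gaussian integral. The Jacobian is $|Z_r|^{2(D-1)}$, and the integral over $Z_r$ gives $\Gamma(D+p)(1+\bar\xi\xi)^{-D-p}$, as required. The other cases follow by multiplying $F$ by powers of $\bar ZZ=1$ and using $\langle\bar ZZ\,F\rangle_G=(D+p)\langle F\rangle_G$. The formula also shows that $d\mu$ is invariant under gl$(N|M)$.

If $D+k\le0$, Eq. (3.7) gives

$$\int d\mu\;\bar\psi'\psi=0\qquad\text{for all }\psi,\psi'\in V_k. \tag{3.8}$$

The measure then gives no resolution of the identity. Null states of this kind were noted for $N=1$ in Ref. [23].

Assume now $D+k\ge1$. Let $\mathcal P_p$ be the space of polynomials of degree $k+p$ in $\bar Z$ and $p$ in $Z$, so that $\mathcal P_0=V_k$. Define

$$\Box=\sum_\alpha\frac{\partial}{\partial\bar Z_\alpha}\frac{\partial}{\partial Z_\alpha},\qquad E_p=p(p+k+D-1),\qquad K_0(Z,Z')=\frac{\Gamma(D+k)}{k!}(\bar ZZ')^k.$$

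For $\psi\in\mathcal P_p$, a shift of $\bar Z'$ in the Gaussian integral gives $\langle(\bar ZZ')^k\psi(\bar Z',Z')\rangle_G=k!\,\Box^p\psi/p!$. By (3.7), the operator $P$ with kernel $K_0$ is

$$P\psi=\frac{\Box^p\psi}{E_1\cdots E_p}. \tag{3.9}$$

It projects onto $V_k$. For $\psi\in V_k$ one has $\Box(\bar Z_\alpha Z_\beta\psi)=\big(\hat X^{\alpha\beta}+(-1)^{|\alpha|}\delta^{\alpha\beta}\big)\psi$. Therefore

$$P\,X(B)\,P=\frac{k}{k+D}\left(\hat X(B)+\operatorname{str}B\right)P. \tag{3.10}$$

## IV. PATH-INTEGRAL REPRESENTATION IN ADMISSIBLE REGULARIZATIONS

In imaginary time the formal weight of a path is $\exp[-\int_0^\beta(k\bar Z\dot Z+H)\,d\tau]$. Its end points are integrated against wave functions in $V_k$. The kinetic term is a sum over sites, so a regularization is specified by its one-site moments at $H=0$,

$$\langle X(B_1,\tau_1)\cdots X(B_m,\tau_m)\rangle_\nu\in\operatorname{End}V_k. \tag{4.1}$$

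Here $\nu\to\infty$ is the regulator. The moments are multilinear, parity preserving, graded symmetric and measurable in the times, with $\langle1\rangle_\nu=1$.

We use the operator norm on $V_k$, and take matrices $B$ of definite parity with $\sum|B_{\alpha\beta}|\le1$. Write $R_\tau(B)=\langle X(B,\tau)\rangle_\nu$. We call the regularization *admissible* if the following hold, with $C$ independent of $\nu$ and $m$.

a) **Invariance:** $[\hat X(B'),R_\tau(B)\}=R_\tau([B',B\})$.

b) **Completeness:** $R_\tau(1)=k$.

c) **Boundedness:** the norm of (4.1) is at most $C^m$.

d) **Locality:** for $\tau_1>\dots>\tau_m$,

$$\big\|\langle X(B_1,\tau_1)\cdots X(B_m,\tau_m)\rangle_\nu-R_{\tau_1}(B_1)\cdots R_{\tau_m}(B_m)\big\|\le C^m\sum_{j<l}f_\nu(\tau_j-\tau_l), \tag{4.2}$$

where $f_\nu\ge0$ is even and $\delta_\nu=\int_{-\beta}^{\beta}f_\nu\,d\tau\to0$.

Condition d) says that only the states of $V_k$ propagate over finite times. None of the conditions specifies an operator ordering. Three families of examples are verified below.

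On a finite lattice we consider even Hamiltonians

$$H(\tau)=\sum_g h_g(\tau)\prod_{i\in S_g}X_i(B_{g,i}). \tag{4.3}$$

The sum is finite, each $S_g$ is a set of at most $\ell$ sites, and the $h_g$ are bounded and measurable. For $k=1$ every lattice Hamiltonian has this form, by (1.3).

The coefficients may be complex, which covers real time and bosonic sources. For fermionic sources they may lie in a finite Grassmann algebra, normed by the sum of the moduli of the components. The regularized path integral is

$$U_\nu=\sum_{m\ge0}\frac{(-1)^m}{m!}\int_{[0,\beta]^m}d^m\tau\,\langle H(\tau_1)\cdots H(\tau_m)\rangle_\nu, \tag{4.4}$$

where the moments of different sites are combined by the graded tensor product. By c), the series converges absolutely. It is dominated by $e^{\beta h}$, with $h=\sum_g\sup|h_g|\,C^{|S_g|}$.

**The one-point function.** We use the theorem of Sergeev and of Berele and Regev [24]: the even endomorphisms of $V_1^{\otimes m}$ that commute with gl$(N|M)$ are spanned by the graded permutations of the factors.

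By a), $R_\tau(B)$ is the partial supertrace, over the first factor, of $B\otimes1$ times an invariant endomorphism of $V_1\otimes V_k$. Now $V_k$ is the symmetric direct summand of $V_1^{\otimes k}$. After symmetrization in the last $k$ factors, a permutation of $k+1$ factors reduces either to the identity or to a transposition involving the first factor. These give $\operatorname{str}B$ and $\hat X(B)/k$ respectively. Hence

$$R_\tau(B)=\lambda\,\hat X(B)+\kappa\operatorname{str}B, \tag{4.5}$$

where the numbers $\lambda,\kappa$ may depend on $\nu$ and $\tau$. Taking $B=1$ and using b), we obtain

$$k(1-\lambda)=D\,\kappa. \tag{4.6}$$

For $D=0$ this forces $\lambda=1$, at every value of the regulator.

**The interacting theory.** Let $\hat H_\nu(\tau)$ be (4.3) with each $X_i(B)$ replaced by $R_\tau(B)$ acting at site $i$. In the $m$-th term of (4.4), order the times, expand the factors $H$, and group the fields by sites. Then replace the moment of each site by the product of its one-point functions.

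Operators at different sites anticommute exactly when the corresponding fields do. Undoing the grouping therefore cancels the signs it produced, and leaves $\hat H_\nu(\tau_1)\cdots\hat H_\nu(\tau_m)$.

A given pair of times occurs at no more than $\ell$ sites. Making the replacement one site at a time, c) and d) bound the error by $\ell h^m\sum_{j<l}f_\nu(\tau_j-\tau_l)$. Its integral is at most $\ell h^m\binom m2\beta^{m-1}\delta_\nu$. Dividing by $m!$ and summing gives

$$\Big\|U_\nu-\mathrm T\exp\Big(-\int_0^\beta\hat H_\nu\,d\tau\Big)\Big\|\le\tfrac12\,\ell\,\beta\,h^2e^{\beta h}\,\delta_\nu. \tag{4.7}$$

We now verify the conditions for concrete regularizations, assuming $D+k\ge1$. For a polynomial $F$, let $\|F\|_w$ be the sum of the moduli of its coefficients, each weighted by $w^{\text{degree}}$, with $w^2=2(k+1)$. This norm is submultiplicative.

**1) Normal order, diagonal order and their mixtures.** Divide $[0,\beta]$ into $\nu$ links of length $\epsilon$, each with kernel $K_0(Z_j,Z_{j-1})$. On link $j$ take

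$$X^{\alpha\beta}=k\left[(1-c)\,\bar Z_{j\alpha}Z_{j\beta}+c\,\frac{\bar Z_{j\alpha}Z_{j-1,\beta}}{\bar Z_jZ_{j-1}}\right],\qquad c\in\mathbb R. \tag{4.8}$$

As usual, each link factor is expanded to first order in the fields of each site, so the pole cancels against $K_0$.

The second term of (4.8) times $K_0$ equals $c\,\hat X^{\alpha\beta}K_0$. The first is given by (3.10). Thus (4.5) holds with

$$\lambda=\frac{k+cD}{k+D},\qquad \kappa=\frac{k(1-c)}{k+D}, \tag{4.9}$$

and a) and b) follow. Moments on distinct links factorize exactly, and the others vanish. So c) and d) hold with $\delta_\nu\le2\epsilon$.

**2) General invariant time slicings.** Put $u=(\bar ZZ')(\bar Z'Z)$ and use the kernel $K=(\bar ZZ')^k\varphi(u)$, with $\varphi$ a polynomial. By (3.7), the compositions $KK_0$ and $K_0K$ equal the same multiple of $K_0$. We normalize this multiple to one and require $(K-K_0)^j\to0$. This holds, for instance, when $\varphi$ is close enough to a constant.

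On each link take

$$X^{\alpha\beta}=k\left[c_1\bar Z_\alpha Z_\beta+c_2\bar Z'_\alpha Z'_\beta+c_3\bar Z_\alpha Z'_\beta\,(\bar Z'Z)+c_4\bar Z'_\alpha Z_\beta\,(\bar ZZ')\right]. \tag{4.10}$$

The $c_i$ are any polynomials in $u$ with $c_1+c_2+(c_3+c_4)u=1$. We keep the full exponential of $H$, so (4.4) is the expansion of a finite-dimensional integral. Condition a) follows from the invariance of $K$ and $d\mu$, and b) from the relation among the $c_i$.

For a monomial of degrees $(p,p)$, Eq. (3.7) bounds the integral by $p!/|\Gamma(D+p)|\le\text{const}\cdot w^{2p}$. Composition of kernels is therefore bounded in the norm $\|\cdot\|_w$.

The kernels $K^j-K_0=(K-K_0)^j$ lie in a finite-dimensional algebra and tend to zero. They thus have polynomial representatives of norm at most $\text{const}\cdot q^j$, with $q<1$.

A moment of order $m$ is a composition of the end projections, at most $m$ links carrying fields, and powers of $K$ between them. This gives c). Replacing each intermediate power by $K_0$ gives d), with $f_\nu=\text{const}\cdot q^{|\tau|/\epsilon}$. For fields on the same or adjacent links, d) already follows from c). Hence $\delta_\nu=O(\epsilon)$.

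**3) Wiener regularization.** Here time is continuous. Define

$$A\psi=E_p\psi-\Box\psi,\qquad\psi\in\mathcal P_p. \tag{4.11}$$

The identity

$$\Box(\bar ZZ\,\psi)=\bar ZZ\,\Box\psi+(D+k+2p)\psi \tag{4.12}$$

shows that $A$ is well defined on the surface $\bar ZZ=1$. It is the invariant Landau Hamiltonian, with its lowest level at zero energy. For $M=0$ its heat kernel gives the Wiener integral of the type used in Ref. [13].

For any $M$ we define the time-ordered moments as

$$P\,X(B_1)\,e^{-\nu(\tau_1-\tau_2)A}\,X(B_2)\cdots e^{-\nu(\tau_{m-1}-\tau_m)A}\,X(B_m)\Big|_{V_k}. \tag{4.13}$$

The one-point function is (3.10), so a) and b) hold, with $\lambda=k/(k+D)$.

For $\psi\in\mathcal P_p$, differentiating monomials gives

$$\|\Box\psi\|_w\le p(k+p)\,w^{-2}\|\psi\|_w\le\tfrac12E_p\|\psi\|_w,$$

because $E_p\ge p^2$ and $k+p\le(k+1)p$ for $p\ge1$. By (3.9), $\|P\|_w\le1$ and $PA=0$.

The components of $\psi(t)=e^{-tA}\psi$ satisfy $\dot\psi_p=-E_p\psi_p+\Box\psi_{p+1}$. Their norms therefore have right derivatives bounded by

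$$\frac{d}{dt}\|\psi_p\|_w\le-E_p\|\psi_p\|_w+\tfrac12E_{p+1}\|\psi_{p+1}\|_w.$$

Summing over $p\ge0$ shows that $e^{-tA}$ is a contraction. Summing over $p\ge1$ shows that the part of $\psi(t)$ outside $V_k$ decays at least as fast as $e^{-t/2}$. Since $e^{-tA}-P=(1-P)e^{-tA}$ and $1-P$ annihilates $V_k$,

$$\|e^{-tA}-P\|_w\le2e^{-t/2}. \tag{4.14}$$

Multiplication by $X(B)$ has norm at most $kw^2$. So c) and d) follow from (4.13), with $f_\nu=2e^{-\nu|\tau|/2}$ and $\delta_\nu\le8/\nu$.

Collecting (3.8), (4.6), (4.7) and (4.9), we have proved the main result.

**Theorem 1.** *Consider the Lagrangian (3.4) at level $k$ on a finite lattice. Let $U$ be the exact evolution operator obtained by putting hats on the fields in (4.3).*

*(i) Let $N=M$, and let the matrices $B_{g,i}$ be supertraceless. Then every admissible regularization satisfies*

$$\|U_\nu-U\|\le\tfrac12\,\ell\,\beta\,h^2e^{\beta h}\,\delta_\nu\longrightarrow0. \tag{4.15}$$

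*One-site terms with nonzero supertrace only multiply $U$ by a scalar factor in this estimate.*

*(ii) Let $N\ne M$ and $D+k\ge1$. For every real $\lambda$ there is an admissible regularization whose limit has each supertraceless factor of the Hamiltonian multiplied by $\lambda$. The value $\lambda=1$ gives $U$, and $\lambda=0$ gives a multiple of the identity. Hence no Hamiltonian (4.3) with nontrivial evolution has a prescription-independent integral.*

*(iii) If $D+k\le0$, the measure annihilates all scalar products of states.*

The operator $U_\nu$ is entire in the source amplitudes, and the convergence in (i) is locally uniform. All derivatives with respect to the sources, that is, all smeared correlation functions, therefore converge as well.

## V. EFFECTIVE LAGRANGIAN AND FEYNMAN RULES FOR THE t-J MODEL

The Hamiltonian is

$$H_{t\text{-}J}=\sum_{i\ne j,\sigma}t_{ij}X_i^{\sigma0}X_j^{0\sigma}+\frac12\sum_{i\ne j}J_{ij}\Big(\mathbf S_i\cdot\mathbf S_j-\tfrac14n_in_j\Big)-\mu\sum_in_i, \tag{5.1}$$

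where $\mathbf S=\frac12\sum_{\sigma\sigma'}\boldsymbol\sigma_{\sigma\sigma'}X^{\sigma\sigma'}$ and $n$ is the electron number.

With three states, $k=D=1$. Normal order gives $\lambda=1$, whereas diagonal slicing and the Wiener regularization give $\lambda=1/2$. The same formal integral then describes the couplings $(t,J)$ in the first case, and $(t/4,J/4)$ with altered one-site terms in the others. By (ii), no fixed counterterm of the form (4.3) removes the discrepancy.

We now add a second odd state $|2\rangle$, so that $D=0$. No smaller extension achieves this. We keep (5.1) as it stands and put

$$n=X^{++}+X^{--}+2X^{22}. \tag{5.2}$$

Every one-site factor in (5.1) is then supertraceless. The operator $\hat H_{t\text{-}J}$ commutes with each $\hat X_i^{22}$, and it is the t-J Hamiltonian on the subspace where all of them vanish. Let $\Pi$ be the projector on that subspace.

Take $(\xi_+,\xi_-,\xi_0,\xi_2)=(1,z,\theta,\eta)$, with $z$ complex and $\theta,\eta$ Grassmann variables. With $W=1+\bar zz+\bar\theta\theta+\bar\eta\eta$, the fields are $X^{\alpha\beta}=\bar\xi_\alpha\xi_\beta/W$, and

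$$L_{\rm eff}=\sum_i\frac{i}{2W_i}\left(\bar z\dot z-\dot{\bar z}z+\bar\theta\dot\theta-\dot{\bar\theta}\theta+\bar\eta\dot\eta-\dot{\bar\eta}\eta\right)_i-H_{t\text{-}J}(X). \tag{5.3}$$

The measure is flat in $z,\theta,\eta$. Theorem 1 gives, for every admissible regularization and all $\beta$, $t_{ij}$, $J_{ij}$ and $\mu$,

$$\operatorname{Tr}_{t\text{-}J}\,e^{-\beta\hat H_{t\text{-}J}}=\lim_{\nu\to\infty}\operatorname{Tr}\,(\Pi\,U_\nu). \tag{5.4}$$

The same holds with sources. The absence of double occupancy enters only through the boundary factor $\Pi$.

The effect of $\eta$ can be checked directly. In diagonal slicing, the matrix element of $X^{+-}$ between the two spin states is $\int d\mu\,|z|^2/W^2$, and the states have unit norm. Put $y=|z|^2$ and perform the Grassmann integrals. With three and four states respectively, one finds

$$\int_0^\infty\frac{3y\,dy}{(1+y)^4}=\frac12,\qquad\int_0^\infty\frac{6y\,dy}{(1+y)^4}=1. \tag{5.5}$$

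The construction extends to other models.

a) For any finite-dimensional site, add states until $N=M$, with at least one added state $e$. Replace each $X(B)$ by $X(B)-(-1)^{|e|}(\operatorname{str}B)X^{ee}$. This is supertraceless and acts as before when the added states are empty.

b) The Hubbard model needs no added state. Its hopping factors are odd, hence supertraceless, and its repulsion is a one-site term.

c) The large-$N$ Lagrangian of Ref. [5], with $\mathcal N$ flavors, has $D=1-\mathcal N$ and $k=\mathcal N/2$. It falls under case (iii). Adding $\mathcal N-1$ even states brings it under case (i).

We finally turn to perturbation theory, where cutoffs need not respect the symmetry. In the variables (3.5) the Lagrangian is polynomial and the measure is flat. The only contraction is

$$\langle\pi_{ia}(\tau)\,\zeta_{jb}(\tau')\rangle_\nu=\delta_{ij}\,\delta_{ab}\,\Theta_\nu(\tau,\tau'). \tag{5.6}$$

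We allow any uniformly bounded measurable kernel that tends to the step function $\Theta(\tau-\tau')$ for $\tau\ne\tau'$. Its equal-time value $s=\Theta_\nu(\tau,\tau)$ is arbitrary.

The initial state is a polynomial of degree at most $k$ in each $\zeta_i(0)$, and the final state is a polynomial in the $\pi_i(\beta)$. Each order of (4.4) is then defined by Wick's theorem.

A term of (4.3) contains at most one factor per site, and (5.6) is diagonal in the sites. Contractions inside a vertex therefore act on each $X(B)$ separately. They replace it by $e^{s\Delta}X(B)$, where

$$\Delta=\sum_a\frac{\partial}{\partial\zeta_a}\frac{\partial}{\partial\pi_a}.$$

Direct differentiation gives

$$\Delta(\zeta_a\pi_b)=(-1)^{|a|}\delta_{ab},\qquad\Delta(\zeta\pi)=D-1,\qquad\Delta(\zeta_a\,\zeta\pi)=D\,\zeta_a.$$

Inserting these in (3.5), we obtain

$$e^{s\Delta}X(B)=X(B)\big|_{k\to k-sD}+s\operatorname{str}B. \tag{5.7}$$

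For $D\ne0$ the equal-time convention shifts the level. For $D=0$ and $\operatorname{str}B=0$, the contractions inside each vertex cancel identically.

The remaining contractions join different times and converge boundedly to step functions. At each order there are finitely many diagrams, so dominated convergence applies. The limit is Wick's expansion of the time-ordered product of normally ordered vertices. By Section III, these vertices are the operators $\hat H(\tau)$. This proves the second result.

**Theorem 2.** *Let $N=M$, and let the matrices in (4.3) be supertraceless. For every kernel (5.6), each order in $H$ converges to the same order of the exact evolution operator $U$, whatever the equal-time value. The series of these limits converges to $U$.*

For the t-J model the rules thus consist of the propagator (5.6) for one commuting and two anticommuting pairs, and of the vertices obtained by inserting (3.5) in (5.1). Contractions inside a vertex may simply be omitted.

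## VI. CONCLUSIONS

We have determined which Lagrangians of the family (3.4) define their quantum theory independently of the regularization. They are those with equal numbers of even and odd states. The identity is then supertraceless, and the completeness condition fixes the normalization of the Hubbard operators.

Neither of the t-J families of Refs. [1,4] has this property. The integral of the first depends on the prescription, and the measure of the second annihilates the physical states.

The four-state Lagrangian (5.3) has the property. With the unmodified t-J Hamiltonian and a flat measure, it gives the exact partition function and correlation functions in every admissible regularization. These include normal, diagonal and interpolating time slicings, as well as the continuous-time Wiener regularization. Its polynomial Feynman rules are independent of the equal-time convention even when the cutoff breaks the symmetry.

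Two limitations remain. The bound (4.15) is not uniform in the volume, so the regulator is removed before the thermodynamic limit. Theorem 2 holds order by order, and we do not claim convergence of its series at a fixed cutoff.
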